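\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\varkappa}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\vac}{\underline{\varnothing}}
\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\bla}{\boldsymbol\lambda}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Gb}{\overline\Gamma}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{df}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\begin{document}
\title{Pfaffian Dynamics of Strict Partitions out of Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

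\begin{abstract}
Petrov constructed Markov jump processes on strict partitions and proved that they are Pfaffian in equilibrium. We let the birth and death rates depend on time and find all initial distributions for which the dynamics is Pfaffian. They are exactly the distributions that become pure spinors after division by the normalized dimension function. Every deterministic initial state is of this kind. We express the correlation kernel through the Gauss hypergeometric function and factorial Schur $P$-functions.

We also prove that, for every initial distribution, the joint law at two distinct positive times is not determinantal. This confirms and strengthens a prediction of Petrov.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper deals with the Markov processes on strict partitions defined by Petrov \cite{Pet11}. At each jump one box is added to a shifted Young diagram or removed from it. The row lengths form a finite point configuration on $\Z_{>0}$, so the law of the process is described by its space-time correlation functions. The main theorem of \cite{Pet11} states that these functions are Pfaffians when the rates are constant and the process starts from its invariant distribution, which is Borodin's measure \cite{Bor99}.

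Our main result replaces the equilibrium hypothesis by a necessary and sufficient condition. For arbitrary positive continuous birth and death rates, the dynamics is Pfaffian if and only if the initial distribution is a \emph{spinor measure} (Definition \ref{df:spinor}). No moment condition is imposed. The spinor measures include all point masses and all Borodin's measures. For any other initial distribution, the Pfaffian property fails on every infinite set of times. We also compute the kernel. For a deterministic initial state it is a finite rank perturbation of a non-stationary version of Petrov's kernel.

At a single time the equilibrium process is determinantal \cite[Theorem 1]{Pet11}. On numerical evidence, Petrov predicted that the dynamics is not \cite[Remark 2.4]{Pet11}. We know of no published proof. We prove this for all parameters, all initial distributions, and all pairs of distinct positive times.

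\subsection*{Comparison with earlier results}

\begin{enumerate}[$\bullet$]
\item Time-dependent rates go back to Borodin and Olshanski \cite{BO06}, who treated determinantal dynamics on ordinary partitions whose one-time laws are $z$-measures. The eigenfunctions of the stationary dynamics on strict partitions were found in \cite{Pet13}. They underlie Proposition \ref{prop:fact}(2).

\item The derivation of Pfaffians from neutral fermions and Wick's theorem is standard \cite{DJKM82}, \cite{Mat05}, \cite{Vul07}, \cite{Pet11}; see \cite{BR05} for an approach by linear algebra. Our proof of sufficiency follows this pattern. What has to be added is a convergence argument valid for all spinor measures. For annihilating and coalescing random walks, the Pfaffian property at a fixed time is known for all deterministic initial states \cite{GPTZ18}.

\item Necessity requires a different argument, because a Pfaffian kernel need not come from the Fock space of the model. We use the variety of principal Pfaffians considered by Borodin and Rains \cite[\S4]{BR05}. One step parallels the reduction of a non-Gaussian fermionic state to four modes in \cite{HJKSY19}. A converse to the Pfaffian relations in a different setting, that of classical spin models, is given in \cite{EHL26}.
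\end{enumerate}

\subsection*{Method}

We factor the transition operators in terms of Kerov's operators. Their truncations to the first $n$ sites then lie in $\C^*\cdot\mathrm{Spin}(2n+1)$, and sufficiency reduces to a finite-dimensional Wick theorem. For necessity we reweight the process at finitely many times. This keeps correlation functions inside the variety of principal Pfaffians, and it produces a Zariski dense subset of the group. If the initial state were not a pure spinor, that variety would have a locally constant tangent space, which a dimension count rules out. The determinantal structure is excluded by a computation with four space-time points.

\subsection*{Organization of the paper}

The results are stated in \S\ref{sec:model}. In \S\ref{sec:kerov} we compute the transition probabilities, and in \S\ref{sec:fock} we recall pure spinors. Sufficiency is proved in \S\ref{sec:suff} and necessity in \S\ref{sec:nec}. The kernel is computed in \S\ref{sec:kernel}, and two-time distributions are treated in \S\ref{sec:det}. The Appendix contains two lemmas on Pfaffians. References to \cite{Pet11} follow the numbering of its arXiv text.

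\section{Model and results}\label{sec:model}

\subsection{Dynamical model}

Let $\Sb$ be the set of strict partitions $\la=(\la_1>\dots>\la_{\ell(\la)}>0)$, and let $|\la|=\sum\la_i$. We regard $\la$ both as a finite subset of $\Z_{>0}$ and as a shifted Young diagram. The signs $\subset,\cup,\cap,\triangle$ always refer to subsets. We write $[n]=\{1,\dots,n\}$, $\delta(j)=\delta_{j,0}$, $x\wedge0=\min(x,0)$ and $x\vee0=\max(x,0)$.

Write $\mu\nearrow\la$ if the diagram $\la$ is $\mu$ with one box added. Let $\dim(\nu,\la)$ be the number of chains $\nu\nearrow\dots\nearrow\la$. Then \cite[Ch.~III, \S8]{Mac95}
\begin{equation}\label{h}
h(\la):=\frac{\dim(\varnothing,\la)}{|\la|!}
=\prod_i\frac1{\la_i!}\prod_{i<j}\frac{\la_i-\la_j}{\la_i+\la_j}.
\end{equation}
Fix $\al>0$ and put
\[
w_j:=2^{-\delta(j)}\big(j(j+1)+\al\big),\qquad
w(\la):=\prod_{x\in\la}w_0w_1\cdots w_{x-1}.
\]
Borodin's measures are
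\[
\mathsf M_\xi(\la)=(1-\xi)^{\al/2}\xi^{|\la|}w(\la)h(\la)^2,\qquad 0<\xi<1.
\]

Let $b_+,b_-$ be positive continuous functions on $[0,\infty)$. Let $\bla(t)$ be the Markov process on $\Sb$ whose jump rates at time $t$ are
\begin{equation}\label{rates}
\la\to\ka:\ \ b_+(t)\frac{w(\ka)h(\ka)}{w(\la)h(\la)}\quad(\la\nearrow\ka),\qquad
\la\to\mu:\ \ b_-(t)\frac{h(\mu)}{h(\la)}\quad(\mu\nearrow\la).
\end{equation}
The total rates of the two kinds of jumps are $b_+(t)(|\la|+\al/2)$ and $b_-(t)|\la|$, see \cite[\S9.3]{Pet11}. Thus $|\bla(t)|$ is a linear birth and death process, and there is no explosion. We denote the initial distribution by $\si$ and the law of $\bla(t)$ by $\si_t$. The process of \cite{Pet11} is the case
\begin{equation}\label{equil}
b_+=\frac{\xi}{1-\xi},\qquad b_-=\frac1{1-\xi},\qquad \si=\mathsf M_\xi.
\end{equation}

\subsection{Pfaffian initial distributions}

For a finite set $X\subset[0,\infty)\times\Z_{>0}$, let $\rho(X)$ be the probability that $x\in\bla(t)$ for all $(t,x)\in X$.

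\begin{df}
Let $T\subset[0,\infty)$. The dynamics is \emph{Pfaffian on $T$} if there is a complex skew-symmetric matrix $K$, with an ordered pair of rows and columns for each point of $T\times\Z_{>0}$, such that $\rho(X)=\Pf K_X$ for all finite $X\subset T\times\Z_{>0}$. Here $K_X$ is the corresponding submatrix of size $2|X|$. The dynamics is \emph{determinantal on $T$} if $\rho(X)=\det K_X$ for some complex matrix $K$ indexed by $T\times\Z_{>0}$.
\end{df}

Let $B$ be a skew-symmetric matrix indexed by $\Z_{\ge0}$. For $\la\in\Sb$ put $B[\la]:=[B(\la_i,\la_j)]_{i,j}$, where a last part equal to $0$ is appended to $\la$ if $\ell(\la)$ is odd. By convention $\Pf B[\varnothing]=1$.

\begin{df}\label{df:spinor}
A probability measure $\si$ on $\Sb$ is a \emph{spinor measure} if there are $\mu\in\Sb$, a skew-symmetric matrix $B$ and a constant $C$ such that
\[
\si(\la)=C\,h(\la)\Pf B[\la\triangle\mu]\qquad\text{for all }\la\in\Sb.
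\]
\end{df}

If such a representation exists, then one exists for every $\mu$ with $\si(\mu)>0$ (Lemma \ref{lem:pure}).

\begin{mainthm}\label{thm:1}
For any $\al,b_+,b_-$ as above and any probability measure $\si$ on $\Sb$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\si$ is a spinor measure;
\item the dynamics started from $\si$ is Pfaffian on $[0,\infty)$;
\item the dynamics started from $\si$ is Pfaffian on some infinite set $T\subset[0,\infty)$.
\end{enumerate}
\end{mainthm}

Taking $B=0$ gives the point mass at $\mu$. By Schur's Pfaffian identity,
\begin{equation}\label{schur}
h(\la)=\Pf B[\la]\qquad\text{for}\qquad B(x,y)=\frac1{x!\,y!}\,\frac{x-y}{x+y}\quad(x\ne y).
\end{equation}
Hence every probability measure proportional to $h(\la)^2\prod_{x\in\la}f(x)$ is a spinor measure, and in particular $\mathsf M_\xi$ is one.

\begin{rmk}
It is not enough for $\si$ itself to be a Pfaffian, or even determinantal, point process. Let $\si$ give mass $\frac12$ to each of $\varnothing$ and $(3,2,1)$. It is determinantal, with the kernel on $[3]$ equal to $\frac12$ for $x\le y$ and $-\frac12$ for $x>y$. It is not a spinor measure, since $\mu=\varnothing$ forces $B=0$. So the infinite set in (iii) cannot be replaced by a single time. We do not know whether it can be replaced by a finite set with at least two elements.
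\end{rmk}

\subsection{The correlation kernel}

Consider distinct space-time points $(t_1,x_1),\dots,(t_n,x_n)$ with $t_1\le\dots\le t_n$, and put
\[
(s_{2m-1},a_{2m-1}):=(t_m,x_m),\qquad (s_{2m},a_{2m}):=(t_m,-x_m).
\]
As in \cite{Pet11}, a function $\Phi(s,x;t,y)$ of $s\le t$ and nonzero integers $x,y$ is an \emph{extended Pfaffian kernel} if for all such points
\begin{equation}\label{pf}
\rho\big(\{(t_1,x_1),\dots,(t_n,x_n)\}\big)=\Pf\big[\Phi(s_i,a_i;s_j,a_j)\big]_{1\le i<j\le 2n}.
\end{equation}

Let $z_\pm=\frac12\pm\frac12\sqrt{1-4\al}$. For $m,x\in\Z$ we use the functions of \cite[\S6.2]{Pet11}:
\[
\bphi_m(x;\xi)=\left(\frac{\Gamma(z_++x)\Gamma(z_-+x)}{\Gamma(z_+-m)\Gamma(z_--m)}\right)^{\frac12}
\frac{\xi^{\frac{x+m}2}}{(1-\xi)^{m}}\,
\frac{{}_2F_1\big(z_++m,z_-+m;x+m+1;\frac\xi{\xi-1}\big)}{\Gamma(x+m+1)}.
\]
Given $\xi_0\in[0,1)$, define $\xi_t$, $\zeta_t$ and $\eta_t$ by
\begin{equation}\label{xi}
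\xi_t'=(1-\xi_t)\big(b_+(t)-b_-(t)\xi_t\big),\quad
\zeta_t=e^{-\int_0^tb_-(\tau)(1-\xi_\tau)d\tau},\quad
\eta_t=\frac{\zeta_t}{\sqrt{\xi_t}}.
\end{equation}
For $t>0$ we have $0<\xi_t<1$, and we put
\[
e_k(t,x):=(-1)^{x\wedge0+k\wedge0}\,2^{-\delta(k)/2}\,\eta_t^{\,k}\,\bphi_{-k}(x;\xi_t),\qquad k\in\Z.
\]
Finally, let
\[
P^*_\nu(\mu):=\frac{\dim(\nu,\mu)}{(|\mu|-|\nu|)!\,h(\mu)},
\]
understood as $0$ if $\dim(\nu,\mu)=0$. By \cite[Theorem 1.6]{Iva99}, this is the value at $\mu$ of the factorial Schur $P$-function indexed by $\nu$.

\begin{mainthm}\label{thm:2}
Let $\bla(0)=\mu\in\Sb$ and take $\xi_0=0$. At positive times, an extended Pfaffian kernel is
\begin{align}\label{kernel}
\Phi_\mu(s,x;t,y)={}&(-1)^{x\wedge0+y\vee0}\sum_{m=0}^\infty2^{-\delta(m)}
\Big(\frac{\eta_t}{\eta_s}\Big)^m\bphi_m(x;\xi_s)\bphi_m(-y;\xi_t)\\
&+\sum_{k>l\ge0}\frac{P^*_{(k,l)}(\mu)}{\sqrt{w((k,l))}}
\Big(e_k(s,x)e_l(t,y)-e_l(s,x)e_k(t,y)\Big),\nonumber
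\end{align}
where $(k,0)$ means $(k)$. Only terms with $k\le\mu_1$ contribute to the second sum.

For any spinor measure $\si$, the series $\sum_\mu\si(\mu)\Phi_\mu$ converges absolutely and is an extended Pfaffian kernel at positive times. For $\si=\mathsf M_{\xi_0}$ one may instead use the first sum in \eqref{kernel} alone, with \eqref{xi} started from $\xi_0$.
\end{mainthm}

In the case \eqref{equil} the last assertion has $\xi_t\equiv\xi$ and $\eta_t/\eta_s=e^{-(t-s)}$, and it is the main theorem of \cite{Pet11}. For the same rates and a deterministic initial state,
\[
\xi_t=\frac{\xi(e^t-1)}{e^t-\xi},\qquad \zeta_t=\frac{1-\xi}{e^t-\xi}.
\]

\subsection{Absence of determinantal structure}

\begin{mainthm}\label{thm:3}
For any $\al,b_+,b_-$, any initial distribution $\si$, and any $0<s<t$, the dynamics is not determinantal on $\{s,t\}$. The same holds for $s=0$ if $\si$ charges each of $\varnothing,(1),(2),(2,1)$.
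\end{mainthm}

Together with \cite[Theorem 1]{Pet11}, this shows that the equilibrium dynamics is determinantal on $T$ if and only if $T$ has at most one element.

\section{Kerov's operators and transition probabilities}\label{sec:kerov}

Let $\un\la$ be the indicator function of $\la\in\Sb$. For functions on $\Sb$ put $(\chi,\psi)=\sum_\la\chi(\la)\psi(\la)$ and $\|\psi\|=(h,|\psi|)$. We use Kerov's operators in the form
\[
U\un\la=\sum_{\ka\colon\la\nearrow\ka}\frac{w(\ka)}{w(\la)}\,\un\ka,\qquad
D\un\la=\sum_{\mu\colon\mu\nearrow\la}\un\mu,\qquad N\un\la=|\la|\,\un\la.
\]
By \cite[\S4.1]{Pet11} and the formulas for the total jump rates,
\begin{gather}
[N,U]=U,\qquad[N,D]=-D,\qquad[D,U]=2N+\tfrac\al2,\label{sl2}\\
(h,U\un\la)=(|\la|+\tfrac\al2)h(\la),\qquad(h,D\un\la)=|\la|\,h(\la).\label{mass}
\end{gather}

Let $P_{s,t}(\la,\ka)$ be the transition probabilities. We represent the law $\si_t$ by the function $\psi_t:=\si_t/h$. Then $\psi_t=g_{s,t}\psi_s$, where $g_{s,t}$ is the matrix
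\[
g_{s,t}(\ka,\la):=h(\la)P_{s,t}(\la,\ka)/h(\ka).
\]
By \eqref{rates}, the forward equation becomes $\psi_t'=A_t\psi_t$ with
\[
A_t=b_+U+b_-D-(b_++b_-)N-\tfrac\al2b_+.
\]

\begin{lemma}\label{lem:ode}
Let the functions $0\le u<1$, $c>0$ and $v$ on $[s,t]$ satisfy
\begin{equation}\label{ode}
u'=(1-u)(b_+-b_-u),\qquad c'=(2b_-u-b_+-b_-)c,\qquad v'=b_-c.
\end{equation}
Put $R=(1-u)^{\al/2}e^{uU}c^Ne^{vD}$. Then $g_{s,t}R(s)\un\la=R(t)\un\la$ for every $\la\in\Sb$.
\end{lemma}

\begin{proof}
Every matrix element of $R$ is a finite sum. From \eqref{sl2} we get
\[
Ne^{uU}=e^{uU}(N+uU),\quad De^{uU}=e^{uU}\big(D+u(2N+\tfrac\al2)+u^2U\big),\quad Dc^N=c^{N+1}D.
\]
These identities and \eqref{ode} show that $R'$ and $AR$ are both equal to
\[
(1-u)^{\frac\al2}e^{uU}\Big[(b_+-b_-u)\big((1-u)U-\tfrac\al2\big)+(2b_-u-b_+-b_-)N+b_-D\Big]c^Ne^{vD}.
\]
So the signed measure $m_\tau=h\cdot R(\tau)\un\la$ solves the forward equation.

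By \eqref{mass}, $\|U^k\un\nu\|=(|\nu|+\frac\al2)_k\,h(\nu)$, where $(\cdot)_k$ is the Pochhammer symbol. Since $u<1$, the sum $\sum_\mu(1+|\mu|)|m_\tau(\mu)|$ is bounded on $[s,t]$. Now differentiate $m_\tau(\mu)P_{\tau,t}(\mu,\ka)$ in $\tau$, using the backward equation for $P_{\tau,t}$, and sum over $\mu$. The total jump rates are $O(1+|\mu|)$, so the two resulting double series converge absolutely with a bound uniform in $\tau$, and they cancel. Integrating over $\tau$ gives $m_sP_{s,t}=m_t$.
\end{proof}

\begin{prop}\label{prop:fact}
{\rm(1)} For $s<t$ there are $u,v\in(0,1)$ such that, with $c=(1-u)(1-v)$,
\begin{equation}\label{fact}
g_{s,t}=(1-u)^{\al/2}e^{uU}c^Ne^{vD}.
\end{equation}
In particular, all entries of $g_{s,t}$ are positive.

{\rm(2)} Put $Y_\xi=(1-\xi)^{\al/2}e^{\xi U}(1-\xi)^Ne^{-D}$. For $\xi_t,\zeta_t$ as in \eqref{xi} and $s\le t$,
\begin{equation}\label{Y}
g_{s,t}Y_{\xi_s}\zeta_s^N\un\la=Y_{\xi_t}\zeta_t^N\un\la,\qquad\la\in\Sb.
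\end{equation}
In particular, $\mathsf M_{\xi_s}P_{s,t}=\mathsf M_{\xi_t}$ whenever $\xi_s>0$.
\end{prop}

\begin{proof}
(1) Solve the first equation in \eqref{ode} and the equation $v'=b_-(1-u)(1-v)$ with $u(s)=v(s)=0$. Both solutions lie in $(0,1)$ at later times. Together with $c=(1-u)(1-v)$ they satisfy \eqref{ode}, and $R(s)=1$.

(2) The functions $u=\xi_t$, $c=(1-\xi_t)\zeta_t$, $v=-\zeta_t$ satisfy \eqref{ode} and give $R=Y_{\xi_t}\zeta_t^N$. For the last claim take $\la=\varnothing$ and note that $Y_\xi\vac=\mathsf M_\xi/h$.
\end{proof}

\section{Fermionic Fock space}\label{sec:fock}

\subsection{The Clifford group}

For $x\ge1$ put $\phi_x\un\la=(-1)^{\#\{y\in\la\colon y>x\}}\un{\la\cup\{x\}}$ if $x\notin\la$, and $\phi_x\un\la=0$ otherwise. Let $\phi_{-x}$ be the transpose of $\phi_x$, and let $\phi_0\un\la=(-1)^{\ell(\la)}\un\la$. Then
\[
\phi_a\phi_b+\phi_b\phi_a=2^{\delta(a)}\delta_{a,-b},\qquad a,b\in\Z.
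\]
The operator $\Delta_x=\phi_x\phi_{-x}$ is multiplication by the indicator of the event $x\in\la$.

Let $F_n$ be the complex span of the vectors $\un\la$ with $\la\subset[n]$, and let $\Pi_n$ be the coordinate projection onto $F_n$. The operators $\phi_a$ with $|a|\le n$ commute with $\Pi_n$. Their restrictions to $F_n$ span a space $V_n$ of dimension $2n+1$, on which the anticommutator is a nondegenerate symmetric form. The space $F_n$ is the spin module of $V_n$. We use the following classical facts \cite{Che54}.

\begin{enumerate}[(S1)]
\item The invertible operators in $F_n$ that normalize $V_n$ form a connected algebraic group $\Gamma_n=\C^*\cdot\mathrm{Spin}(V_n)$. Its Lie algebra is spanned by $1$ and the commutators of elements of $V_n$. Conjugation maps $\Gamma_n$ onto $SO(V_n)$.
\item The cone of \emph{pure spinors} $\Cc_n=\Gamma_n\vac\cup\{0\}$ is Zariski closed. Its elements $\psi$ with $\psi(\varnothing)=1$ are exactly the vectors
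\[
\exp\Big(\sum_{n\ge x>y\ge0}B(x,y)\phi_x\phi_y\Big)\vac=\sum_{\la\subset[n]}\Pf B[\la]\cdot\un\la .
\]
\end{enumerate}

The group $\Gamma_n$ is stable under transposition. It contains the invertible elements of $V_n$ and the torus $H_n$ of invertible operators of the form $z_0\prod_{x\le n}(1+z_x\Delta_x)$. Let $\Gb_n$ be the Zariski closure of $\Gamma_n$ in $\operatorname{End}F_n$. It is a semigroup which preserves $\Cc_n$. It contains $V_n$ and the projections $\Delta_x$ and $1-\Delta_x$.

The truncations of Kerov's operators are
\[
U_n:=\Pi_nU\Pi_n=\sum_{j=0}^{n-1}w_j\phi_{j+1}\phi_{-j},\qquad
D_n:=\Pi_nD\Pi_n=\sum_{j=0}^{n-1}\phi_j\phi_{-j-1}.
\]
Since $U$ only adds boxes and $D$ only removes them,
\begin{equation}\label{trunc}
\Pi_ne^{uU}=e^{uU_n}\Pi_n,\qquad e^{vD}\Pi_n=e^{vD_n}\Pi_n.
\end{equation}
Therefore \eqref{fact} gives
\begin{equation}\label{gn}
g^{(n)}_{s,t}:=\Pi_ng_{s,t}\Pi_n=(1-u)^{\al/2}e^{uU_n}c^Ne^{vD_n}\in\Gamma_n.
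\end{equation}

\subsection{Pure functions and Wick's theorem}

We call a function $\psi$ on $\Sb$ \emph{pure} if $\Pi_n\psi\in\Cc_n$ for all $n$. A pointwise limit of pure functions is pure.

\begin{lemma}\label{lem:pure}
Every element of $\Cc_n$, extended by zero, is pure. If $\psi(\mu)\ne0$, then $\psi$ is pure if and only if $\psi(\la)=\psi(\mu)\Pf B[\la\triangle\mu]$ for some $B$ and all $\la$.
\end{lemma}

\begin{proof}
The operator $\un\la\mapsto\un{\la\triangle\{x\}}$ in $F_n$ equals $(\phi_x+\phi_{-x})\prod_{x<y\le n}(1-2\Delta_y)$, so it lies in $\Gamma_n$. By (S2), a vector $\psi\in F_n$ with $\psi(\mu)\neq0$ lies in $\Cc_n$ if and only if the stated formula holds for all $\la\subset[n]$. This description shows that $\Cc_{n'}\cap F_n=\Cc_n$ for $n\le n'$. Since $\Pi_n\in\Gb_{n'}$, we also get $\Pi_n\Cc_{n'}=\Cc_n$. It remains to note that $B$ is determined by the values $\psi(\la)$ with $\ell(\la\triangle\mu)\le2$, so the matrices obtained for different $n$ agree.
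\end{proof}

Thus $\si$ is a spinor measure if and only if $\psi_0=\si/h$ is pure. By \eqref{schur}, $h$ is pure.

\begin{lemma}[Wick's theorem]\label{lem:wick}
Let $\chi,\psi\in\Cc_n$ with $(\chi,\psi)\ne0$, and put $\langle X\rangle=(\chi,X\psi)/(\chi,\psi)$. For $f_1,\dots,f_{2k}\in V_n$,
\[
\langle f_1\cdots f_{2k}\rangle=\Pf[\langle f_if_j\rangle]_{i<j},\qquad
\langle f_{2k}\cdots f_1\rangle=\Pf[\langle f_jf_i\rangle]_{i<j}.
\]
\end{lemma}

\begin{proof}
The second formula follows from the first by transposition. For $\chi=\psi=\vac$ the first is the usual Wick theorem \cite[Theorem 5.1]{Pet11}. In general write $\psi=\gamma\vac$ with $\gamma\in\Gamma_n$. Then $\gamma^T\chi=(\chi,\psi)e^Z\vac$, where $Z$ is an exponent as in (S2). The element $\beta=(e^Z)^T\in\Gamma_n$ fixes $\vac$. Hence $\langle X\rangle=(\vac,\beta\gamma^{-1}X\gamma\beta^{-1}\vac)$, and this conjugation preserves $V_n$.
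\end{proof}

\section{Dynamical correlation functions}\label{sec:suff}

In this section we prove the implication (i)$\Rightarrow$(ii) of Theorem \ref{thm:1}.

\begin{lemma}\label{lem:evol}
Let $\psi\ge0$, $\|\psi\|<\infty$ and $s\le t$. Then $g_{s,t}\psi$ is pure if and only if $\psi$ is pure.
\end{lemma}

\begin{proof}
We may assume $s<t$. If $\psi$ is pure, then so is $g_{s,t}\psi=\lim_ng^{(n)}_{s,t}\Pi_n\psi$, by \eqref{gn}.

Conversely, let $g_{s,t}\psi$ be pure. By \eqref{mass},
\[
\frac{h(\nu)\,(D^k\psi)(\nu)}{k!}\le\binom{|\nu|+k}{k}\|\psi\|,
\]
so each coordinate of $e^{zD}\psi$ is holomorphic in the disc $|z|<1$. By \eqref{fact} and \eqref{trunc}, $e^{vD}\psi$ is pure. For $v\le z<1$, the function $e^{zD}\psi$ is the monotone limit of $e^{(z-v)D_n}\Pi_ne^{vD}\psi$, so it is pure as well. The polynomial equations of $\Cc_n$ therefore hold for $\Pi_ne^{zD}\psi$ throughout the disc, and in particular at $z=0$.
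\end{proof}

Let $\mathcal G$ be the set of nonnegative pure functions with $\|\psi\|<\infty$. By Lemma \ref{lem:evol}, it is preserved by $g_{s,t}$. Let $|\phi_a|$ be the matrix of absolute values of the entries of $\phi_a$. The annihilation operators are unbounded for the norm $\|\cdot\|$, so the next lemma is what allows us to avoid moment conditions.

\begin{lemma}\label{lem:moment}
For every $a\ne0$, the operator $|\phi_a|$ preserves $\mathcal G$.
\end{lemma}

\begin{proof}
On $F_n$ with $n\ge|a|$ we have $|\phi_a|=\phi_a\prod_{|a|<y\le n}(1-2\Delta_y)\in\Gb_n$, so purity is preserved. By \eqref{h}, the operators $\phi_p$ with $p\ge0$ are contractions for $\|\cdot\|$. It remains to prove that $\|\phi_{-x}\psi\|<\infty$ for $x\ge1$ and $\psi\in\mathcal G$.

Splitting $\psi$ into finitely many elements of $\mathcal G$, we may assume that $\psi\ne0$ and that $\la\cap[x]$ is constant on its support. Then $\phi_0\phi_{-x}\psi=\pm|\phi_{-x}|\psi$.

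For $p>x$ the operator $\phi_p\phi_{-x}$ is bounded. Indeed, replacing the part $x$ of $\la$ by $p$ multiplies $h(\la)$ by
\[
\frac{x!}{p!}\prod_{y\in\la,\ y\ne x}\frac{|y-p|}{y+p}\cdot\frac{y+x}{|y-x|},
\]
and the factors with $y>p$ are at most $1$. Next, for $p>q>x$,
\[
(h,\phi_p\phi_q\psi)=\frac1{p!\,q!}\,\frac{p-q}{p+q}\sum_\la h(\la)\psi(\la)\prod_{y\in\la}\frac{(p-y)(q-y)}{(p+y)(q+y)}.
\]
By dominated convergence, the sum tends to $\|\psi\|>0$ as $p,q\to\infty$. Fix $p>q>x$ for which it is nonzero.

Write $[X]_n=(h,X\Pi_n\psi)$. For large $n$, Lemma \ref{lem:wick} gives
\[
[\phi_p\phi_q]_n[\phi_0\phi_{-x}]_n=[1]_n[\phi_p\phi_q\phi_0\phi_{-x}]_n
+[\phi_p\phi_0]_n[\phi_q\phi_{-x}]_n-[\phi_p\phi_{-x}]_n[\phi_q\phi_0]_n.
\]
All the operators on the right are bounded, and $[\phi_p\phi_q]_n$ has a nonzero limit. So $|[\phi_0\phi_{-x}]_n|=\|\phi_{-x}\Pi_n\psi\|$ is bounded in $n$. Monotone convergence finishes the proof.
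\end{proof}

\begin{prop}\label{prop:suff}
If $\si$ is a spinor measure, then
\begin{equation}\label{Psi}
\Psi_\si(s,x;t,y):=(h,\phi_{-y}\,g_{s,t}\,\phi_{-x}\,g_{0,s}\psi_0)
\end{equation}
is given by an absolutely convergent series and is an extended Pfaffian kernel on $[0,\infty)$.
\end{prop}

\begin{proof}
Take $k$ space-time points and define $(s_i,a_i)$ as in \eqref{pf}. By the Markov property and the identity $\Delta_x=\phi_x\phi_{-x}$, their correlation function is
\begin{equation}\label{corr}
\big(h,\ \phi_{-a_{2k}}g_{s_{2k-1},s_{2k}}\cdots\phi_{-a_2}g_{s_1,s_2}\phi_{-a_1}g_{0,s_1}\psi_0\big).
\end{equation}
By Lemmas \ref{lem:evol} and \ref{lem:moment}, this is an absolutely convergent sum over sequences of partitions. The same is true if some of the factors $\phi_{-a_i}$ are omitted. Each such sum is therefore the limit of its restriction to partitions contained in $[n]$.

Put
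\[
\gamma_j=g^{(n)}_{s_{j-1},s_j}\cdots g^{(n)}_{0,s_1}\in\Gamma_n,\quad
f_j=\gamma_j^{-1}\phi_{-a_j}\gamma_j\in V_n,\quad
\chi=\gamma_{2k}^T\Pi_nh\in\Cc_n.
\]
The restriction of \eqref{corr} equals $(\chi,f_{2k}\cdots f_1\Pi_n\psi_0)$. As $n\to\infty$ we also have $(\chi,\Pi_n\psi_0)\to1$ and $(\chi,f_jf_i\Pi_n\psi_0)\to\Psi_\si(s_i,a_i;s_j,a_j)$ for $i<j$. Apply Lemma \ref{lem:wick} and pass to the limit.
\end{proof}

Order the space-time points lexicographically and fill the entries above the diagonal as in \eqref{pf}. This gives a single skew-symmetric matrix $K$ and proves (i)$\Rightarrow$(ii). The implication (ii)$\Rightarrow$(iii) is trivial.

\section{Necessity of the spinor condition}\label{sec:nec}

\subsection{Density in the Clifford group}

\begin{lemma}\label{lem:dense}
Let $k=\dim\Gamma_n$, and let $g_1,\dots,g_k$ be operators of the form \eqref{gn} with $u,c,v>0$. Then $H_ng_kH_n\cdots g_1H_n$ is Zariski dense in $\Gamma_n$.
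\end{lemma}

\begin{proof}
{\bf Step 1.} Let $g$ be one of the $g_j$. We show that a closed subgroup containing $H_n$ and $gH_ng^{-1}$ equals $\Gamma_n$.

Put $\hat\phi_a=(-1)^{a\wedge0}\phi_a$ for $|a|\le n$, and $\hat\phi_{\pm(n+1)}=0$. The anticommutation relations show that $[U_n,\hat\phi_a]$ and $[D_n,\hat\phi_a]$ are positive multiples of $\hat\phi_{a+1}$ and $\hat\phi_{a-1}$, respectively, and that $[N,\hat\phi_a]=a\hat\phi_a$.

The elements $X_{ab}=[\hat\phi_a,\hat\phi_b]$, where $n\ge a>b\ge-n$, form a basis of $\mathfrak{so}(V_n)$. In this basis $\operatorname{ad}U_n$ and $\operatorname{ad}D_n$ have nonnegative entries. Any pair $(a,b)$ can be lowered by unit steps to $(1-n,-n)$ while keeping $a>b$, and can be reached from there by raising. Hence all matrix entries of
\[
\operatorname{Ad}g=e^{u\operatorname{ad}U_n}c^{\operatorname{ad}N}e^{v\operatorname{ad}D_n}
\]
are positive.

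The Lie algebra of $H_n$ is spanned by $1$ and the elements $X_{a,-a}$. The other $X_{ab}$ are weight vectors for $H_n$ with distinct nonzero weights. The Lie algebra of our subgroup is a sum of weight spaces and contains $(\operatorname{Ad}g)X_{1,-1}$. So it contains every $X_{ab}$, and the claim follows because $\Gamma_n$ is connected.

{\bf Step 2.} Let $Z_j$ be the closure of $H_ng_jH_n\cdots g_1H_n$ in $\Gamma_n$, with $Z_0=H_n$. It is irreducible and invariant under left multiplication by $H_n$, and $Z_{j+1}\supset g_{j+1}Z_j$. The dimension cannot increase at all $k$ steps, so $Z_{j+1}=g_{j+1}Z_j$ for some $j<k$. Then the left stabilizer of $Z_{j+1}$ contains both $H_n$ and $g_{j+1}H_ng_{j+1}^{-1}$. By Step 1, $Z_{j+1}=\Gamma_n$, and hence $Z_k=\Gamma_n$.
\end{proof}

\subsection{An obstruction at seven points}

For a skew-symmetric $14\times14$ matrix $K$ and $S\subset[7]$, let $K_S$ be the submatrix with indices $2m-1,2m$ for $m\in S$. Put
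\[
\mathbf p(K):=(\Pf K_S)_{S\subset[7]}\in\C^{128},
\]
and let $\Pc$ be the Zariski closure of the set of all vectors $C\,\mathbf p(K)$, $C\in\C$. We write $\partial_{ij}=\partial/\partial K_{ij}$ for $i<j$, and $\Delta_S=\prod_{m\in S}\Delta_m$.

\begin{lemma}\label{lem:obstr}
Let $n\ge17$ and $\psi\in F_n\setminus\Cc_n$. Then there are $\gamma,\gamma'\in\Gb_n$ such that
\begin{equation}\label{array}
\big((h,\gamma'\Delta_S\gamma\psi)\big)_{S\subset[7]}\notin\Pc.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:curved}, there are $K$, indices $i_1<i_2<i_3<i_4$, and $\theta\in\C$ such that
\begin{equation}\label{bad}
\mathbf p(K)+\theta\,\partial_{i_1i_2}\partial_{i_3i_4}\mathbf p(K)\notin\Pc.
\end{equation}
We will realize this vector in the form \eqref{array}.

{\bf Step 1.} We find $\gamma_0\in\Gb_n$ such that $\gamma_0\psi=\vac+\theta\un\la$ with $\ell(\la)=3$.

Using scalars and the operators $\un\la\mapsto\un{\la\triangle\{x\}}$, we may assume that $\psi(\varnothing)=1$. Applying $\exp(-\sum_x\psi(\{x\})\phi_x\phi_0)$ removes the coordinates of length $1$. A suitable operator $\exp(\sum_{x>y\ge1}B(x,y)\phi_x\phi_y)$ then removes those of length $2$. All these operators lie in $\Gamma_n$, so the resulting vector is not pure, and it differs from $\vac$.

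Let $\la$ be a nonempty partition of minimal length in its support. Then $\ell(\la)\ge3$, and the projection $\prod_{x\in[n]\setminus\la}(1-\Delta_x)$ leaves $\vac+C\un\la$ with $C\ne0$. If $\ell(\la)>3$, choose $x\in\la$ and apply $(1-\Delta_x)\exp(\phi_{-x}\phi_0)$. This gives $\vac\pm C\un{\la\setminus\{x\}}$. Repeat until the length is $3$. Finally, an operator $1+z\Delta_x$ changes the coefficient to $\theta$.

Write $\la=(x_1,x_2,x_3)$ and $x_4=0$, so that $\un\la=\phi_{x_1}\phi_{x_2}\phi_{x_3}\phi_{x_4}\vac$.

{\bf Step 2.} Let $\langle X\rangle=(\vac,X\vac)$. Then $\langle\phi_a\phi_b\rangle$ equals $1$ if $b=-a\ge0$, and $0$ otherwise. Choose distinct sites $y_1,\dots,y_{14}\in[n]\setminus\la$. For a $14\times14$ matrix $M$ put
\[
f_j=\phi_{-y_j}+\sum_{i=1}^{14}M_{ij}\phi_{y_i}+\sum_{r=1}^4\delta_{j,i_r}\phi_{-x_r},\qquad j=1,\dots,14.
\]
Then $\langle f_j\phi_{x_r}\rangle=\delta_{j,i_r}$ and $\langle f_if_j\rangle=M_{ij}+\delta_{i,i_4}\delta_{j,i_4}$. Choose $M$ so that $\langle f_if_j\rangle=K_{ij}+1$ when $(i,j)=(2m,2m-1)$ for some $m$, and $\langle f_if_j\rangle=K_{ij}$ otherwise.

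The anticommutator of $f_i$ and $f_j$ is the scalar $\langle f_if_j\rangle+\langle f_jf_i\rangle$. Hence $f_1,\dots,f_{14}$ have the same nondegenerate Gram matrix as $\phi_1,\phi_{-1},\dots,\phi_7,\phi_{-7}$. By Witt's theorem, an isometry of $V_n$ takes the second list to the first. Composing it, if needed, with a reflection in the orthogonal complement, we may assume that it lies in $SO(V_n)$. So there is $\beta\in\Gamma_n$ with $\beta^{-1}\Delta_m\beta=f_{2m-1}f_{2m}$ for $m\in[7]$.

{\bf Step 3.} Take $\gamma=\beta\gamma_0$ and $\gamma'=\Pi_0\beta^{-1}$, and put $f_S=\prod_{m\in S}f_{2m-1}f_{2m}$. Since $h(\varnothing)=1$,
\[
(h,\gamma'\Delta_S\gamma\psi)=\langle f_S\rangle+\theta\langle f_S\phi_{x_1}\phi_{x_2}\phi_{x_3}\phi_{x_4}\rangle.
\]
By Wick's theorem, $\langle f_S\rangle=\Pf K_S$. In the second average, each $\phi_{x_r}$ must be paired with $f_{i_r}$. So this average vanishes unless all $i_r$ are indices of $K_S$. If they are, it equals the Pfaffian on the remaining indices, times the sign of the permutation moving $i_1,\dots,i_4$ to the end, times $(-1)^6$ for the crossings of the four pairs. In both cases it equals $\partial_{i_1i_2}\partial_{i_3i_4}\Pf K_S$. We have obtained the vector \eqref{bad}.
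\end{proof}

\subsection{End of the proof of Theorem \ref{thm:1}}

Suppose that the dynamics is Pfaffian on an infinite set $T$ and that $\psi_0$ is not pure. Choose a strictly monotone sequence in $T$, and let $t_*$ be its infimum. By Lemma \ref{lem:evol}, $\psi_{t_*}$ is not pure. Fix $n\ge17$ with $\Pi_n\psi_{t_*}\notin\Cc_n$, and let $k=\dim\Gamma_n$. The vector $\Pi_n\psi_t$ is continuous in $t$, and $\Cc_n$ is closed. So we can choose $t_0<t_1<\dots<t_{2k+2}$ in $T$ such that $\psi:=\Pi_n\psi_{t_0}\notin\Cc_n$. Put $g_j=g^{(n)}_{t_{j-1},t_j}$.

Apply Lemma \ref{lem:weights} to the seven points $(t_{k+1},m)$, $m\in[7]$, with the following weights:
\begin{enumerate}[$\bullet$]
\item arbitrary $z_{(t_j,x)}$ for $j\ne k+1$ and $x\le n$;
\item $z_{(t_j,x)}=-1$ for all $j$ and $n<x\le n'$.
\end{enumerate}
Let $n'\to\infty$. By bounded convergence, the weights of the second kind insert $\Pi_n$ at every time $t_j$. The weights of the first kind insert arbitrary elements of $H_n$, up to scalars. Since $\Pc$ is a closed cone, the vector in \eqref{array} belongs to $\Pc$ for all
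\[
\gamma\in g_{k+1}H_ng_kH_n\cdots g_1H_n,\qquad
\gamma'\in H_ng_{2k+2}H_n\cdots g_{k+3}H_ng_{k+2}.
\]
Both sets are Zariski dense in $\Gb_n$ by Lemma \ref{lem:dense}. The vector depends polynomially on $(\gamma,\gamma')$, so it belongs to $\Pc$ for all $\gamma,\gamma'\in\Gb_n$. This contradicts Lemma \ref{lem:obstr} and proves (iii)$\Rightarrow$(i). \qed

\section{Dynamical Pfaffian kernel}\label{sec:kernel}

We now prove Theorem \ref{thm:2} by evaluating \eqref{Psi}. Let $W$ be the operator of multiplication by $w(\la)$. The operators $\mathsf U=W^{-1/2}UW^{1/2}$ and $\mathsf D=W^{-1/2}DW^{1/2}$ are the mutually adjoint Kerov's operators of \cite{Pet11}. We use the following result of that paper. For $0<\xi<1$ there is a real unitary operator $G_\xi$ in $\ell^2(\Sb)$ such that
\begin{align}
G_\xi\un\la&=e^{\sqrt\xi\,\mathsf U}(1-\xi)^{N+\al/4}e^{-\sqrt\xi\,\mathsf D}\un\la,&&\la\in\Sb,\label{G1}\\
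G_\xi^{-1}\phi_xG_\xi&=\sum_{k\in\Z}(-1)^{x\wedge0+k\wedge0}2^{-\delta(k)/2}\bphi_{-k}(x;\xi)\,\phi_k,&&x\ne0,\label{G2}
\end{align}
where the series converges in the operator norm. Formula \eqref{G2} is \cite[Propositions 7.3 and 7.4]{Pet11}. Formula \eqref{G1} is derived for $\la=\varnothing$ in the proof of \cite[Proposition 4.9]{Pet11}. That derivation uses only the analyticity of the vector, which holds for all $\un\la$ by \cite[Proposition 4.8]{Pet11}.

\medskip
{\bf Step 1.} Let $J_\xi=(1-\xi)^{\al/4}\xi^{N/2}W^{1/2}$, which is multiplication by $\sqrt{\mathsf M_\xi}/h$. We have $J_\xi\mathsf UJ_\xi^{-1}=\sqrt\xi\,U$ and $J_\xi\mathsf DJ_\xi^{-1}=D/\sqrt\xi$. So \eqref{G1} gives
\begin{equation}\label{JG}
J_\xi G_\xi\un\la=Y_\xi\,\xi^{N/2}W^{1/2}\un\la,\qquad G_\xi\vac=J_\xi h.
\end{equation}
For $0<s\le t$, the matrix $J_{\xi_t}^{-1}g_{s,t}J_{\xi_s}$ has entries
$P_{s,t}(\la,\ka)\sqrt{\mathsf M_{\xi_s}(\la)/\mathsf M_{\xi_t}(\ka)}$. Since $\mathsf M_{\xi_s}P_{s,t}=\mathsf M_{\xi_t}$, it is a contraction in $\ell^2(\Sb)$ by the Cauchy--Schwarz inequality. Evaluating it on the orthonormal basis $G_{\xi_s}\un\la$ by means of \eqref{Y} and \eqref{JG}, we find
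\begin{equation}\label{V}
J_{\xi_t}^{-1}g_{s,t}J_{\xi_s}=G_{\xi_t}(\eta_t/\eta_s)^NG_{\xi_s}^{-1}.
\end{equation}

{\bf Step 2.} Let $\bla(0)=\mu$ and $\xi_0=0$. Since $Y_0=e^{-D}$,
\[
\psi_0=\un\mu/h(\mu)=Y_0\sum_\nu P^*_\nu(\mu)\,\un\nu.
\]
By \eqref{Y} and \eqref{JG},
\begin{equation}\label{Omega}
J_{\xi_s}^{-1}\psi_s=G_{\xi_s}\eta_s^N\Omega,\qquad
\Omega:=\sum_\nu\frac{P^*_\nu(\mu)}{\sqrt{w(\nu)}}\,\un\nu.
\end{equation}
This is a finite sum, and $\Omega(\varnothing)=1$. If instead $\si=\mathsf M_{\xi_0}$, then $\psi_0=Y_{\xi_0}\vac$, and the first equality in \eqref{Omega} holds with $\Omega=\vac$.

{\bf Step 3.} Conjugation by $J_\xi$ multiplies $\phi_x$ and $\phi_{-x}$ by mutually inverse positive numbers depending only on $\xi$ and $x$. These factors cancel in the Pfaffian \eqref{pf}. Dropping them from \eqref{Psi} and using \eqref{JG}--\eqref{Omega}, we obtain the extended Pfaffian kernel
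\[
\Big(\eta_s^N\Omega,\ (G_{\xi_s}^{-1}\phi_xG_{\xi_s})(\eta_t/\eta_s)^N(G_{\xi_t}^{-1}\phi_yG_{\xi_t})\vac\Big).
\]
The operator $\phi_k$ changes $|\la|$ by $k$. So by \eqref{G2} this kernel equals
\[
\sum_{k\in\Z}\sum_{l\ge0}e_k(s,x)\,e_l(t,y)\,(\Omega,\phi_k\phi_l\vac).
\]
We have $\phi_{-l}\phi_l\vac=\vac$ for $l\ge0$, and $\phi_k\phi_l\vac=-\phi_l\phi_k\vac=\un{(k,l)}$ for $k>l\ge0$. All other products vanish. The terms of the second kind give the second sum in \eqref{kernel}. Those of the first kind give $\sum_{m\ge0}e_{-m}(s,x)e_m(t,y)$. This is the first sum in \eqref{kernel}, by the symmetry $\bphi_{-m}(y;\xi)=(-1)^{y+m}\bphi_m(-y;\xi)$ of \cite[\S6.2]{Pet11}.

Finally, for any spinor measure $\si$ the series \eqref{Psi} converges absolutely and is the $\si$-average of the series for point masses. The dropped factors do not depend on $\mu$. Hence $\sum_\mu\si(\mu)\Phi_\mu$ is an extended Pfaffian kernel, and Theorem \ref{thm:2} is proved. \qed

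\section{Two-time distributions}\label{sec:det}

In this section we prove Theorem \ref{thm:3}. The four subsets of $[2]$ form a chain
\[
\la^0=\varnothing\ \nearrow\ \la^1=(1)\ \nearrow\ \la^2=(2)\ \nearrow\ \la^3=(2,1).
\]
No other diagram lies inside $\la^3$, and $h(\la^i)=1/i!$. By Proposition \ref{prop:fact}(1), or by hypothesis if $s=0$, all the numbers $\si_s(\la^i)$ are positive.

\medskip
{\bf Step 1.} Write $j^{\downarrow k}=j(j-1)\cdots(j-k+1)$. From \eqref{fact} we get, for $0\le i,j\le3$,
\begin{equation}\label{ratio}
\frac{\mathsf{Prob}\{\bla(s)=\la^i,\ \bla(t)=\la^j\}}{\mathsf{Prob}\{\bla(s)=\bla(t)=\varnothing\}}=p_i\,q_j\,Q_i(j),
\end{equation}
where
\[
p_i=\frac{v^i\si_s(\la^i)}{\si_s(\varnothing)},\qquad
q_j=\frac{u^jw(\la^j)}{(j!)^2},\qquad
Q_i(j)=\sum_{k=0}^i\Big(\frac c{uv}\Big)^k\frac{i^{\downarrow k}j^{\downarrow k}}{w(\la^k)}.
\]
The numbers $p_i,q_j$ are positive, $q_3=q_1q_2/9$, and $Q_i$ is a polynomial of degree exactly $i$ with $Q_i(0)=1$.

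{\bf Step 2.} Suppose that the dynamics is determinantal on $\{s,t\}$. Let $K_n$ be the restriction of the kernel to $\{s,t\}\times[n]$. The probability that this window is empty equals $\det(1-K_n)$, and it is positive. The probability of any configuration in the window, divided by that of the empty one, is then the corresponding principal minor of $K_n(1-K_n)^{-1}$.

Let $n\to\infty$. We see that the sixteen numbers \eqref{ratio} form a limit of vectors of principal minors of $4\times4$ matrices. By a theorem of Lin and Sturmfels \cite[Theorem 1]{LS09}, the set of vectors of principal minors of complex matrices of a given size is closed. So the numbers \eqref{ratio} are the principal minors of a matrix
\[
L=\begin{pmatrix}A&Y\\X&E\end{pmatrix}
\]
with $2\times2$ blocks, where $A$ corresponds to time $s$ and $E$ to time $t$.

Divide the last two rows of $L$ by $q_1$ and $q_2$. Then $E$ has unit diagonal and determinant $1/9$. After conjugating $L$ by a diagonal matrix, we may assume that
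$E=\left(\begin{smallmatrix}1&2/3\\4/3&1\end{smallmatrix}\right)$.

{\bf Step 3.} Let $I_j$ be the inverse of the principal submatrix of $E$ on $\la^j$, completed by zeros:
\[
I_0=0,\quad I_1=\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad
I_2=\begin{pmatrix}0&0\\0&1\end{pmatrix},\quad
I_3=\begin{pmatrix}9&-6\\-12&9\end{pmatrix}.
\]
Put $A_j=A-YI_jX$. By the Schur complement formula, for $j=0,1,2,3$,
\begin{equation}\label{minors}
(A_j)_{11}=p_1Q_1(j),\qquad(A_j)_{22}=p_2Q_2(j),\qquad\det A_j=p_3Q_3(j).
\end{equation}
The third difference of the sequence $I_j$ has rank one:
\[
I_3-3I_2+3I_1-I_0=6\begin{pmatrix}1\\-1\end{pmatrix}\begin{pmatrix}2&-1\end{pmatrix}.
\]
So the third difference of $A_j$ is $-6yx$, where $y=Y(1,-1)^T$ is a column and $x=(2,-1)X$ is a row. Since $Q_1$ and $Q_2$ have degree less than $3$, we get $x_1y_1=x_2y_2=0$ from \eqref{minors}.

Since $Q_1$ has degree exactly $1$, we also get $Y_{12}X_{21}=2Y_{11}X_{11}\ne0$. Hence $x_1=2X_{11}-X_{21}$ vanishes if and only if $y_1=Y_{11}-Y_{12}$ does. Therefore $x_1=y_1=0$, and then $x_2y_2=0$ forces $x=0$ or $y=0$.

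In either case the third difference of $YI_jX$ vanishes, and one of the matrices $X,Y$ is singular. The latter fact gives
\[
\det A_j=\det A-\operatorname{tr}\big(\operatorname{adj}(A)\,YI_jX\big).
\]
So the third difference of $\det A_j$ vanishes. This contradicts \eqref{minors}, because $Q_3$ has degree exactly $3$. Theorem \ref{thm:3} is proved. \qed

\appendix
\section{The variety of principal Pfaffians}

We keep the notation $\mathbf p(K)$ and $\Pc$ of \S\ref{sec:nec}. The first lemma is a form of the known stability of Pfaffian processes under reweighting and conditioning, cf.\ \cite{BR05}.

\begin{lemma}\label{lem:weights}
Consider a point process on a countable set with correlation functions $\Pf K_X$, and let $\mathbf 1_y$ be the indicator that $y$ is occupied. Let $x_1,\dots,x_7$ be distinct points, and let $Y$ be a finite set containing none of them. For any complex numbers $z_y$,
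\[
\Big(\mathbb E\Big[\prod_{m\in S}\mathbf 1_{x_m}\prod_{y\in Y}(1+z_y\mathbf 1_y)\Big]\Big)_{S\subset[7]}\in\Pc.
\]
\end{lemma}

\begin{proof}
Since $\Pc$ is closed, it is enough to treat generic $z_y$. Identify $m$ with $x_m$. Let $J$ be the block diagonal matrix with blocks $z_y^{-1}\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ at the points $y\in Y$ and zero blocks elsewhere. The expectation equals
\[
\sum_{Y'\subset Y}\Big(\prod_{y\in Y'}z_y\Big)\Pf K_{S\cup Y'}=\Big(\prod_{y\in Y}z_y\Big)\Pf(K+J)_{S\cup Y}.
\]
For $S=\varnothing$ this is a polynomial $C$ in the $z_y$ with constant term $1$. So $(K+J)_Y$ is invertible for generic $z_y$. Let $K'$ be its Schur complement in $(K+J)_{[7]\cup Y}$. Then the expectation equals $C\Pf K'_S$ for every $S$.
\end{proof}

\begin{lemma}\label{lem:curved}
There exist a skew-symmetric $14\times14$ matrix $K$, indices $i_1<i_2<i_3<i_4$, and $\theta\in\C$ such that $\mathbf p(K)+\theta\,\partial_{i_1i_2}\partial_{i_3i_4}\mathbf p(K)\notin\Pc$.
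\end{lemma}

\begin{proof}
The map $(C,K)\mapsto C\,\mathbf p(K)$ has dense image in the irreducible cone $\Pc$. By generic smoothness, for $K$ in some open ball, $\mathbf p(K)$ is a smooth point of $\Pc$ with tangent space
\[
\mathcal E(K)=\operatorname{span}\{\mathbf p(K),\ \partial_{ij}\mathbf p(K)\colon i<j\},\qquad
\dim\mathcal E(K)\le1+\tbinom{14}2=92.
\]
Suppose that the lemma is false. Then all the lines in its statement lie in $\Pc$, so $\partial_{i_1i_2}\partial_{i_3i_4}\mathbf p(K)\in\mathcal E(K)$. A second derivative $\partial_{ij}\partial_{kl}\mathbf p$ vanishes if two of the indices coincide, and otherwise it is one of these vectors up to sign. So all second derivatives of $\mathbf p$ lie in $\mathcal E(K)$.

On a smaller ball, choose a basis of $\mathcal E(K)$ among the vector functions $\mathbf p$ and $\partial_{ij}\mathbf p$. The first derivatives of these basis vectors lie in $\mathcal E(K)$. Hence each first derivative of their exterior product is proportional to that product, and $\mathcal E(K)$ does not depend on $K$.

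Thus $\mathbf p$ maps a ball into a fixed subspace of dimension at most $92$. But the $128$ polynomials $\Pf K_S$ are linearly independent, since the monomial $\prod_{m\in S}K_{2m-1,2m}$ occurs in $\Pf K_S$ and in no other. This is a contradiction.
\end{proof}

\end{document}
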